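# Good Markov measures, and good traces without divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite-state Markov measures are good in Akin's sense. For an irreducible chain there are two conditions: the cycle weights are units in the ring they generate, and the transition probabilities are algebraic with no other positive Galois conjugate. This extends Handelman's theorem on xerox actions of tori to matrix-valued random walks, with no divisibility hypothesis. It also covers the cases settled by Yingst and by Bezuglyi and Karpel. We then characterize good pure traces on ordered rings, strengthen Handelman's tensor product theorem and answer his question about it, and characterize the good subsets of an arbitrary Choquet simplex.

## 1. Introduction

A nonatomic probability measure $\mu$ of full support on a Cantor set $X$ is *good* [A] if, whenever $U,V$ are clopen and $\mu(U)<\mu(V)$, some clopen subset of $V$ has measure $\mu(U)$.

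A *trace* on a dimension group $G$ is a nonzero positive homomorphism $\tau:G\to\mathbb R$. It is *good* [BH] if
$$\tau([0,b])=\tau(G)\cap[0,\tau(b)]\qquad\text{for all }b\in G^+.$$
A measure is good exactly when it is a good trace on $C(X,\mathbb Z)$ [BH, Lemma 1.1]. A trace is:

- *faithful* if it kills no nonzero positive element;
- *rationally good* if its extension to $G\otimes\mathbb Q$ is good;
- *atomless* if every positive element is a finite sum of positive elements of arbitrarily small trace.

Write $I(b)$ for the order ideal generated by $b\in G^+$. A dimension group with order unit is *approximately divisible* if no pure trace has cyclic range. A dimension group is *nearly divisible* if every nonzero $I(b)$ is approximately divisible.

### Previous results

References to [H] follow the arXiv numbering.

**Random walks.** Let $P$ be a Laurent polynomial in $d$ variables with nonnegative integer coefficients and exponent set $S$, where $S-S$ generates $\mathbb Z^d$. Let $R_P=\mathbb Z[x^w/P:w\in S]$. This is the dimension group of a xerox action of a torus. Its faithful pure traces are the evaluations $\tau_r$ at $r\in(0,\infty)^d$.

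Assuming $R_P$ approximately divisible, Handelman [H, §3] proved that $\tau_r$ is good if and only if:

- $r$ is the only positive point of its Zariski closure over $\mathbb Q$; and
- each $r^w/P(r)$, $w\in S$, is a unit of $\tau_r(R_P)$.

These traces correspond to Bernoulli measures. Good Bernoulli measures were characterized for two symbols and for rational weights in [ADMY], and for all finite alphabets by Yingst [Y]. Bezuglyi and Karpel [BK] treated another special class of Markov measures, the ergodic tail-invariant measures of stationary Bratteli diagrams. Matrix-valued random walks are suggested as a further case at the end of [H, §3]. I know of no previous criterion for general Markov measures.

**Tensor products.** Let $\sigma,\tau$ be faithful, rationally good traces on nearly divisible groups $G,H$. If $\sigma(I)=\sigma(G)$ and $\tau(J)=\tau(H)$ for all nonzero order ideals $I,J$, then $\sigma\otimes\tau$ is good [H, Proposition 2.5]. After [H, Proposition 2.1] it is asked whether, for approximately divisible groups, order unit goodness of $\sigma\otimes\tau\otimes1_{\mathbb Q}$ implies that of $\sigma\otimes\tau$. For simple groups, order unit goodness is the same as goodness.

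**Simplices.** Good subsets of a Choquet simplex were described in finite dimensions in [H, Corollary B.3]. The infinite-dimensional case was left open there.

### New results

Let $\Gamma$ be a finite directed graph, with loops and multiple edges allowed, in which every vertex is reachable from a vertex $o$. Give the edges weights $p(e)>0$ that sum to $1$ over the edges leaving each vertex. The weight $p(w)$ of a finite path is the product of its edge weights.

The Markov measure $\mu_i$ on the space $X_i$ of infinite paths from $i$ gives the cylinder $[w]$ mass $p(w)$. Let $A_i\subset\mathbb R$ be the additive group generated by these masses. An arbitrary initial distribution is included by adding a starting vertex.

A strongly connected component is *terminal* if no edge leaves it. We assume that no terminal component is a single cycle. Equivalently, $\mu_o$ is nonatomic.

**Theorem A.**

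1. *Suppose $\Gamma$ is strongly connected. Let $F=\mathbb Q(p(e):e\in\Gamma)$, and let $\Lambda$ be the unital ring generated by the weights of the simple cycles. Then $\mu_o$ is good if and only if both of the following hold.*

   **(A1)** *The weight of every simple cycle is a unit of $\Lambda$.*

   **(A2)** *$F$ is a number field, and the inclusion is the only embedding $F\to\mathbb R$ that makes every $p(e)$ positive.*

   *Given (A2), condition (A1) is equivalent to the following: at every finite place $v$ of $F$, either some simple cycle weight has negative valuation, or all of them have valuation zero.*

2. *In general, $\mu_o$ is good if and only if every terminal component satisfies (A1) and (A2), and $A_i=p(e)A_j$ for every edge $e:i\to j$.*

The one-vertex case is the Bernoulli case, for which we claim only a new proof. Section 4 gives the consequence for matrix-valued random walks.

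The next theorem extends Handelman's result from tori to xerox actions of arbitrary compact groups, whose dimension groups are ordered rings of the following kind [H1].

**Theorem B.** *Let $R$ be a commutative partially ordered ring that is a dimension group with order unit $1$. A pure normalized trace $\tau$ is good if and only if both of the following hold.*

**(B1)** *$\tau(I(b))=\tau(R)$ whenever $b\ge0$ and $\tau(b)>0$.*

**(B2)** *No other pure normalized trace vanishes on $\ker\tau$.*

No divisibility, faithfulness or finite generation is assumed.

Call a dimension group $H$ *essentially divisible* if, for each nonzero $c\in H^+$, there is a nonzero order ideal that has, for every $N\ge1$, an order unit $c_N$ with $Nc_N\le c$. Nearly divisible groups have this property, and so does every $R_P$ (§6).

**Theorem C.** *Let $\sigma$ be a faithful atomless trace on any dimension group $G$. Let $\tau$ be a faithful trace on an essentially divisible dimension group $H$. Consider these conditions, where a product of subgroups of $\mathbb R$ means the group generated by products.*

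**(C1)** *$\sigma$ and $\tau$ are rationally good.*

**(C2)** *$\sigma(I)\tau(J)=\sigma(G)\tau(H)$ for all nonzero order ideals $I\subset G$, $J\subset H$.*

1. *(C1) and (C2) imply that $\sigma\otimes\tau$ is good.*
2. *If $\sigma\otimes\tau$ is good, then (C2) holds. So does (C1) if multiplication $\sigma(G)\otimes\tau(H)\to\mathbb R$ is injective.*
3. *There are simple noncyclic $G,H$ with pure traces whose product is rationally good but not good.*

Part 1 contains [H, Proposition 2.5], since traces on nearly divisible groups are atomless. It also allows $G=C(X,\mathbb Z)$. Part 3 answers Handelman's question negatively.

Finally, let $K$ be a Choquet simplex, viewed as the base of the positive cone of the vector lattice $(\operatorname{Aff}K)^*$. A nonempty compact convex $J\subset K$ is *good* [BH; H, Appendix 2] if it has the following extension property. Whenever $b\in\operatorname{Aff}K$ is strictly positive and $a\in\operatorname{Aff}J$ satisfies $0<a<b$ on $J$, there is an extension $a'\in\operatorname{Aff}K$ with $0<a'<b$ on $K$.

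**Theorem D.** *The good subsets of any Choquet simplex $K$ are exactly the sets $K\cap W$, where $W$ is a nonzero weak-star closed vector sublattice of $(\operatorname{Aff}K)^*$.*

## 2. Preliminaries

We use the following standard facts.

**(F1)** Every dimension group is a direct limit of groups $\mathbb Z^k$ with the coordinatewise order. If it has an order unit, an element that is strictly positive at all pure traces is positive [EHS].

**(F2)** For $R$ as in Theorem B, the pure normalized traces are the positive unital ring homomorphisms to $\mathbb R$. They form a compact space, and order ideals are ring ideals [H1, §I].

**(F3)** The tensor product of dimension groups with order unit is a dimension group. Its pure traces are the products of pure traces [GH].

We also use two elementary observations. First, a dense subgroup $A\subset\mathbb R$ is generated by $A\cap[0,\delta]$ for each $\delta>0$. Second, if $1\in A$, an additive map $A\to\mathbb R$ that preserves order and fixes $1$ is the inclusion.

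The next lemma is in the spirit of [BH, §1].

**Lemma 1.** *Let $\tau$ be an atomless trace on $G$. Suppose that for each $c\ge0$ with $\tau(c)>0$ there is a nonempty open interval $U$ with $\tau(G)\cap U\subset\tau([0,c])$. Then $\tau$ is good.*

*Proof.* By atomlessness, $\tau([0,b])$ is dense in $[0,\tau(b)]$ for every $b\ge0$.

Let $t\in\tau(G)$ with $0<t<\tau(b)$. Choose $c\in[0,b]$ with $0<\tau(c)<\min(t,\tau(b)-t)$. Its interval $U$ lies in $(0,\tau(c))$, so $t-U\subset(0,\tau(b-c))$.

Choose $f\in[0,b-c]$ with $\tau(f)\in t-U$, and then $g\in[0,c]$ with $\tau(g)=t-\tau(f)$. The element $f+g\in[0,b]$ has trace $t$. ∎

## 3. Proof of Theorem A

### Necessity

Suppose $\mu_o$ is good, and let $w$ be a path from $o$ to $j$. The measures of clopen subsets of $[w]$ generate $p(w)A_j$. By goodness they form the set $A_o\cap[0,p(w)]$, which generates $A_o$. Hence
$$p(w)A_j=A_o.$$
It follows that $A_i=p(e)A_j$ for every edge $e:i\to j$. Each $\mu_j$ is a rescaled restriction of $\mu_o$ to a cylinder, so it is good. It remains to prove (A1) and (A2) when $\Gamma$ is strongly connected.

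Each cycle weight $\lambda$ satisfies $\lambda A_o=A_o$, because all the $A_i$ are proportional. Thus $A_o$ is a $\Lambda$-module. It is generated by the finitely many weights of simple paths from $o$. By Nakayama's lemma, $(1-\lambda a)A_o=0$ for some $a\in\Lambda$. So $\lambda a=1$, which proves (A1).

Let $\chi:F\to\mathbb R$ be an embedding that is positive on all $p(e)$. It is nonnegative on measures of clopen sets, hence on $A_o\cap[0,1]$. So it preserves order on $A_o$, and is the inclusion there. Each $p(e)$ is a ratio of elements of $A_o$, so $\chi$ is the inclusion on $F$.

Suppose $F$ is not algebraic. Write $F=\mathbb Q(t_1,\dots,t_k)(\theta)$, where the $t_i$ are a transcendence basis. Move $(t_i)$ to a different, nearby, algebraically independent real tuple. By the implicit function theorem, the simple root $\theta$ of its minimal polynomial moves to a nearby real root. This gives another embedding $F\to\mathbb R$, and the finitely many $p(e)$ stay positive. That contradiction proves (A2).

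### Sufficiency

In Steps 1–4, $\Gamma$ is strongly connected, has $s$ vertices, and satisfies (A1) and (A2). Write $X,\mu,A$ for $X_o,\mu_o,A_o$. We first realize a prescribed measure by a function with rational values in $[0,1]$, and then round that function to an indicator.

**Step 1. For every edge $e:i\to j$, we have $A_i=p(e)A_j$.**

The weight of a closed path is a product of simple cycle weights, hence a unit of $\Lambda$. Take a closed path $\gamma$ at $i$ that visits every vertex. Any collection of cycles can be spliced into $\gamma$, so $p(\gamma)\Lambda A_i\subset A_i$. Since $p(\gamma)\Lambda=\Lambda$, the group $A_i$ is a $\Lambda$-module.

If $w$ is a path from $j$ to $i$, then
$$A_i=p(ew)A_i\subset p(e)A_j\subset A_i.$$

**Step 2. Let $\mathcal K=\{\kappa\in C(X,\mathbb Z):\int\kappa\,d\mu=0\}$. Then $\mathbb Q\mathcal K$ is uniformly dense in $\{f\in C(X,\mathbb R):\int f\,d\mu=0\}$.**

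Let $F_0$ be the rational span of the weights of closed paths at $o$. It is a $\mathbb Q$-subalgebra of the number field $F$, so it is a field. We claim that $F_0=F$.

Let $u_j$ be the weight of a chosen path from $o$ to $j$, with $u_o=1$. For $e:i\to j$, the number $u_ip(e)/u_j$ is a ratio of weights of closed paths at $o$, so it lies in $F_0$. Let $Q$ be the transition matrix and $D=\operatorname{diag}(u_j)$. Then $DQD^{-1}$ has entries in $F_0$. By irreducibility its fixed space is the line spanned by $(u_j)$. Since $u_o=1$, all $u_j$ lie in $F_0$, and hence so do all $p(e)$. This proves the claim. In particular $\mathbb QA=F$.

Let $\Phi$ be the complex vector space of $\mathbb Q$-linear maps $\phi:F\to\mathbb C$ such that
$$\sup_n\sum_{|w|=n}|\phi(p(w))|<\infty,$$
where the paths start at $o$. It is invariant under $\phi\mapsto\phi(\lambda\,\cdot)$ when $\lambda$ is the weight of a closed path at $o$. By the claim, it is invariant for all $\lambda\in F$.

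The embeddings $F\to\mathbb C$ form a basis of $\operatorname{Hom}_{\mathbb Q}(F,\mathbb C)$. For a primitive element $\lambda$, they are eigenvectors with distinct eigenvalues. So $\Phi$ is spanned by the embeddings it contains.

Let $\chi\in\Phi$ be an embedding, and put $B_{ij}=\sum_{e:i\to j}|\chi(p(e))|$. The matrix $B$ is irreducible and $(B^n\mathbf1)_o$ is bounded, so its Perron eigenvalue is at most $1$. Each row sum is at least $1$, because the $\chi(p(e))$ sum to $1$ at each vertex. Pairing $B\mathbf 1$ with a positive left Perron vector shows that every row sum equals $1$. Equality in the triangle inequality then gives $\chi(p(e))>0$ for all $e$. So $\chi$ is real, and by (A2) it is the inclusion.

Now let $\nu$ be a finite signed measure annihilating $\mathcal K$. On $C(X,\mathbb Z)$ it factors through $C(X,\mathbb Z)/\mathcal K\cong A$. So $\nu[w]=\phi(p(w))$ for some $\phi\in\Phi$, and $\nu$ is a multiple of $\mu$. The Hahn–Banach theorem completes Step 2.

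**Step 3. Rounding.**

Take commuting variables $x_e$, one for each edge. The *type* $x^w$ of a path $w$ is the product of its edge variables. If $f:X\to\mathbb R$ depends only on the first $n$ edges, put
$$[f]_n=\sum_{|w|=n}f(w)\,x^w.$$
Then $[f]_n(p)=\int f\,d\mu$. The coefficient of $x^w$ in $[1]_n$ is the number of paths from $o$ having the same type as $w$. Inequalities between polynomials are coefficientwise.

Every vertex $i$ has at least two distinct first-return loops, since otherwise $X_i$ would be a single point. Fix a closed path $\omega$ at $o$ that contains as subpaths, for every vertex $i$, two distinct first-return loops at $i$.

**Lemma 2.** *If $w$ begins with $\omega$ and has length $n$, the coefficient of $x^w$ in $[1]_n$ is at least $n/s-1$.*

*Proof.* Some vertex is visited at least $n/s$ times. Between its first and last visits, $w$ consists of $k\ge n/s-1$ first-return loops. By the choice of $\omega$, they are not all equal. A nonconstant word of length $k$ has at least $k$ distinct rearrangements. These give distinct paths from $o$ of the same type. ∎

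**Lemma 3.** *Let $\kappa\in\mathcal K$ be supported in $[\omega\omega]$, and let $q\ge1$ be an integer. For all large $N$ there is an integer polynomial $k_N$ with $k_N(p)=0$ and*
$$-[1]_N\le[\kappa/q]_N-k_N\le[1]_N.$$

*Proof.* Suppose $\kappa$ depends on the first $l\ge2|\omega|$ edges. Put $M_{ij}=\sum_{e:i\to j}x_e$. Grouping paths of length $l$ by their endpoints gives a row vector $\xi$ of polynomials with $[\kappa]_{l+n}=\xi M^n\mathbf1$ for all $n\ge0$.

The coefficient of $T^{s-k}$ in $\det(T-M)$ is a signed sum of products of types of simple cycles, of total length $k$. By the Cayley–Hamilton theorem, for $n\ge s$,
$$[\kappa]_{l+n}=\sum_{j=0}^{s-1}r_{n,j}\,[\kappa]_{l+j}.$$
Here $r_{n,j}$ is an integer polynomial. Each of its monomials is a product of types of simple cycles, of total length $n-j$.

Round each coefficient of $r_{n,j}/q$ toward zero, obtaining an integer polynomial $r'_{n,j}$. Put
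$$k_{l+n}=\sum_{j<s}r'_{n,j}\,[\kappa]_{l+j}.$$
This vanishes at $p$, because every $[\kappa]_{l+j}$ does. The error is
$$E_n=[\kappa/q]_{l+n}-k_{l+n}=\sum_{j<s}(r_{n,j}/q-r'_{n,j})\,[\kappa]_{l+j}.$$
Its coefficients are bounded in absolute value by $C$, the sum of the absolute values of all coefficients of $[\kappa]_l,\dots,[\kappa]_{l+s-1}$. This bound does not depend on $n$.

Each monomial of $E_n$ is the type of a path beginning with $\omega\omega$, multiplied by types of cycles. Splice these cycles into the second copy of $\omega$, which visits every vertex. The monomial is then the type of a path of length $l+n$ beginning with $\omega$. By Lemma 2, its coefficient in $[1]_{l+n}$ is at least $C$ once $l+n\ge s(C+1)$. ∎

**Step 4. The measures of clopen sets include $A\cap U$ for a nonempty open interval $U$.**

Let $\alpha,\beta$ be distinct first-return loops at $o$, and put $\gamma=\alpha\alpha\beta$. The three paths $\alpha\alpha\beta$, $\alpha\beta\alpha$, $\beta\alpha\alpha$ are distinct and have the same type. So
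$$3x^\gamma[1]_N\le[1]_{N+|\gamma|}.\tag{1}$$

Let $t\in A\cap(0,1)$, and choose $g\in C(X,\mathbb Z)$ with integral $t$. Step 2, applied to $g-t$, gives $\kappa\in\mathcal K$ and $q\ge1$ with $0\le g-\kappa/q\le1$.

Define $g'(\omega\omega\zeta)=g(\zeta)$ for $\zeta\in X$, and $g'=0$ outside $[\omega\omega]$. Define $\kappa'\in\mathcal K$ in the same way. Apply Lemma 3 to $\kappa'$, with $N$ large. The integer polynomial $h=[g']_N-k_N$ satisfies
$$h(p)=p(\omega)^2t,\qquad -[1]_N\le h\le2[1]_N.$$
By (1),
$$0\le x^\gamma([1]_N+h)\le[1]_{N+|\gamma|}.$$
For each type, choose as many cylinders of that type as the middle polynomial prescribes. Their union is a clopen set of measure
$$p(\gamma)\bigl(1+p(\omega)^2t\bigr).$$
We have $1\in A$ and $p(\gamma)A=p(\omega)A=A$. So, as $t$ varies over $A\cap(0,1)$, these numbers fill the intersection of $A$ with an open interval.

**Step 5. Conclusion.**

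Let $\Gamma$ now satisfy the conditions of part 2. By Step 1, this includes the situation of part 1.

Every nonzero $c\in C(X_o,\mathbb Z)^+$ dominates the indicator of a cylinder $[w]$ with $w$ ending at a vertex $j$ of a terminal component. Apply Step 4 to that component, with base vertex $j$. The measures of clopen subsets of $[w]$ then include
$$p(w)(A_j\cap U)=A_o\cap p(w)U.$$
Lemma 1 shows that $\mu_o$ is good.

### The valuation form of (A1)

Suppose (A1) holds. If all simple cycle weights have nonnegative valuation at $v$, then $\Lambda$ lies in the valuation ring of $v$. So its units have valuation zero.

Conversely, suppose the valuation condition holds, and let $\lambda$ be a simple cycle weight. Then $\lambda^{-1}$ belongs to every valuation ring of $F$ containing $\Lambda$, so it is integral over $\Lambda$. Multiplying a monic equation of degree $n$ for $\lambda^{-1}$ by $\lambda^{n-1}$ gives $\lambda^{-1}\in\Lambda$. This completes the proof of Theorem A. ∎

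**Example.** Cycles cannot be replaced by edges in (A1). Give vertex $1$ loops of weights $1/4$ and $3/8$, and an edge of weight $3/8$ to vertex $2$. Give vertex $2$ three edges back, each of weight $1/3$. The edge weights are units in the ring $\mathbb Z[1/6]$ that they generate. But $\Lambda=\mathbb Z[1/2]$, in which $3/8$ is not a unit. So the measure is not good.

## 4. Matrix-valued random walks

Let $\mathcal M$ be an irreducible square matrix of Laurent polynomials in $d$ variables with nonnegative integer coefficients. Form a graph with one edge $i\to j$ for each monomial $x^w$ of $\mathcal M_{ij}$, counted with multiplicity. Assume it is not a single cycle, and fix a vertex $o$.

The associated dimension group $G$ has, at level $n$, one coordinate for each pair (endpoint, total exponent) attained by a path of length $n$ from $o$. The connecting maps are multiplication by $\mathcal M$. For $\mathcal M=(P)$, this group is $R_P$.

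For $r\in(0,\infty)^d$, let $\mathcal M(r)h=\rho h$ with $h$ strictly positive. Give the edge $i\to j$ labelled $x^w$ the weight
$$p(e)=\frac{r^wh_j}{\rho h_i}.$$
The weight of a path from $o$ depends only on its length, endpoint and total exponent. So $\mu_o$ defines a trace $\tau_r$ on $G$.

**Corollary.** *The trace $\tau_r$ is good if and only if these weights satisfy (A1) and (A2).*

*In particular, $\tau_r$ is good on $R_P$ if and only if $r$ is algebraic, no other conjugate of the tuple $r$ is positive, and*
$$v(P(r))>\min_{w\in S}v(r^w)$$
*at every finite place $v$ of $\mathbb Q(r)$ at which some $v(r_i)\ne0$.*

*Proof.* Summing over paths with the same endpoint and total exponent defines a map $\pi:C(X_o,\mathbb Z)\to G$, with $\tau_r\circ\pi=\mu_o$. At each finite level, this map sends the positive cone onto the positive cone and $[0,b]$ onto $[0,\pi b]$. The same therefore holds in the limit. So $\tau_r$ is good exactly when $\mu_o$ is.

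For $R_P$, the simple cycle weights are $r^w/P(r)$. Since $S-S$ generates $\mathbb Z^d$, they generate the field $\mathbb Q(r)$. An embedding makes them all positive exactly when it makes $r$ positive.

If all $v(r_i)=0$, the weights have the common valuation $-v(P(r))\le0$, and the valuation condition is automatic. Otherwise their valuations are not all equal. The condition then says that one of them is negative, which is the displayed inequality. ∎

## 5. Proof of Theorem B

Put $A=\tau(R)$ and $L=\ker\tau$. Let $Y$ be the compact space of pure normalized traces. We regard elements of $R$ as functions on $Y$, with the supremum seminorm.

**Necessity.** Suppose $\tau$ is good. If $b\ge0$ and $\tau(b)>0$, then $A\cap[0,\tau(b)]$ generates $A$, whether $A$ is dense or cyclic. This gives (B1).

Also $\tau(R^+)=A\cap[0,\infty)$. So a normalized trace killing $L$ induces an order-preserving unital map on $A$. That map is the inclusion, which gives (B2).

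**Sufficiency.** Suppose first that $\tau([0,1])=\{0,1\}$. By Riesz decomposition, every positive element is a sum of elements of $[0,1]$. So $A=\mathbb Z$, and partial sums show that $\tau$ is good.

Otherwise choose $c\in[0,1]$ with $0<\tau(c)<1$, and put $m=c(1-c)$.

*Claim.* For any ring ideal $\mathfrak a$, the closure of $m\mathfrak a$ in $C(Y)$ consists of all functions vanishing on the common zeros of $m\mathfrak a$.

We use a classical device from approximation by integer polynomials. The elements $q_n=(1-(1-2m)^n)/2$ belong to $\mathbb Z[m]$. Since $0\le m\le1/4$ on $Y$, we have $mq_n\to m/2$ uniformly. So the closure of $m\mathfrak a$ is a closed group stable under halving, and hence a real vector space. It is also an $R$-module. By Stone–Weierstrass it is a closed ideal of $C(Y)$, which proves the claim.

Now let $b\ge0$ and $t\in A$ with $0<t<\tau(b)$. By (B1), there are $g\in R$ and $N\ge1$ with
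$$\tau(g)=1,\qquad \pm g\le Nbm\le Nb.$$

Put $\theta=t/\tau(bm)$. Choose a continuous $\psi:Y\to[0,1]$ with $\psi(\tau)=1$, supported in the open set $\{0<\theta m<1\}$. Put $f_0=1+(\theta-1)\psi$. Then $f_0>2\delta$ and $1-mf_0>2\delta$ for some $\delta>0$.

Let $0<\eta<\delta$. By the claim with $\mathfrak a=R$, there is $f\in1+mR$ within $\eta$ of $f_0$. Then $f>\delta$ and $1-mf>\delta$ on $Y$. The error $t'=t-\tau(bmf)$ lies in $A$ and satisfies $|t'|\le\eta\tau(b)$.

Choose $h_0\in gR$ with $\tau(h_0)=t'$. The function $h_0-t'\psi$ vanishes on $\{m=0\}\cup\{\tau\}$. By (B2), this is the common zero set of $mL$. The claim gives $h\in h_0+mL$ with $\|h\|<|t'|+\eta$. Taking $\eta$ small enough, we have $N\|h\|<\delta$.

Put $a=bmf+gh$. Then $\tau(a)=t$, and
$$2Na=(Nbm+g)(f+Nh)+(Nbm-g)(f-Nh),$$
$$2N(b-a)=(Nb+g)(1-mf-Nh)+(Nb-g)(1-mf+Nh).$$
In each product, the first factor is positive by the choice of $g$, and the second is positive by (F1). By unperforation, $0\le a\le b$. ∎

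**Example.** For the standard xerox action of $U(n)$, the ring is $R=\mathbb Z[e_1,\dots,e_n]/(e_1-1)$. Here the $e_i$ are the elementary symmetric polynomials, and the positive cone is generated by the Schur polynomials. The pure traces are the evaluations at probability vectors $\alpha$, by the finite-row case of Thoma's theorem [T].

Pieri's rule and the identity $s_{\lambda+(1^n)}=e_ns_\lambda$ show that $I(e_n)=e_nR$. They also show that each Schur polynomial dominates a power of $e_n$.

Suppose all $\alpha_i>0$, and let $A$ be the ring generated by the coefficients of $\prod(T-\alpha_i)$. By Theorem B, the trace is good exactly when:

- $\prod\alpha_i$ is a unit of $A$; and
- no ring homomorphism $A\to\mathbb R$ other than the inclusion carries this polynomial to one whose roots are all real and nonnegative.

Thus the roots of $T^2-T+1/5$ give a good trace for $U(2)$. The Bernoulli measure with the same weights fails (A2).

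## 6. Proof of Theorem C

We first check the examples of essential divisibility. For a nearly divisible group, use the ideal $I(c)$. Its image in the affine representation is dense, so it has arbitrarily small order units.

For $R_P$, put $y=x^w/P$ for some $w\in S$, and set $m=y(1-y)$ and $c_N=cm(1-m)^N$. These elements generate the same order ideal, since $1\le2(1-m)$. Moreover,
$$Nc_N\le c\sum_{j<N}m(1-m)^j\le c.$$

For nonzero $b\ge0$ and $x\in I(b)_{\mathbb R}=I(b)\otimes\mathbb R$, let $\|x\|_b$ be the supremum of $|s(x)|$ over the traces $s$ of $I(b)$ with $s(b)=1$. We need two approximations.

**(a)** *If $J$ has order units $c_N$ with $Nc_N\le c$ for all $N$, then $J$ is $\|\cdot\|_c$-dense in $J_{\mathbb R}$.*

Let $y\in J_{\mathbb R}$. By (F1), lift $y$ and $c_N$ to a finite stage of a simplicial direct limit for $J$. At a late enough stage, the lift of $c_N$ is nonnegative and its support contains that of $y$. Rounding coordinates gives $y'\in J$ with $\|y-y'\|_{c_N}\le1$. Hence $\|y-y'\|_c\le1/N$.

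**(b)** *If $\sigma$ is faithful and rationally good, and $x\in I(b)$, then $x-\sigma(x)b/\sigma(b)$ lies in the $\|\cdot\|_b$-closed real span of $I(b)\cap\ker\sigma$.*

Choose rationals $\alpha<\sigma(x)/\sigma(b)<\beta$. Rational goodness gives $a\in[0,(\beta-\alpha)b]$ in $G\otimes\mathbb Q$ with $\sigma(a)=\sigma(x-\alpha b)$. Then $x-\alpha b-a$ lies in the rational span of $I(b)\cap\ker\sigma$. It is within $\beta-\alpha$ of the stated element.

**Part 1.** The trace $\phi=\sigma\otimes\tau$ is atomless, because $\sigma$ is. By essential divisibility, every nonzero positive element of $G\otimes H$ dominates some $2b\otimes c$ with $b,c$ nonzero and positive. Choose an ideal $J$ with order units $c_N$ satisfying $Nc_N\le c$.

Put $W=I(b)\otimes J$. Give $W_{\mathbb R}$ the seminorm of $(I(b)\otimes I(c),b\otimes c)$. By (F3), $\|x\otimes y\|=\|x\|_b\|y\|_c$. Let $Z$ be the closure of $W\cap\ker\phi$ in $W_{\mathbb R}$; it is a subgroup. Put $b'=b/\sigma(b)$ and $c'=c_1/\tau(c_1)$. As in [H], we move real scalars across the tensor sign.

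For $k\in I(b)\cap\ker\sigma$, (a) gives $k\otimes J_{\mathbb R}\subset Z$. By (b),
$$(x-\sigma(x)b')\otimes y\in Z\qquad(x\in I(b),\ y\in J).\tag{2}$$

For $l\in J\cap\ker\tau$ we have $x\otimes l\in Z$, so $\sigma(x)b'\otimes l\in Z$ by (2). The group $\sigma(I(b))$ is dense, so $\mathbb R\,b'\otimes l\subset Z$. Apply (b) to $\tau$ and $c_1$, noting that $\|\cdot\|_c\le\|\cdot\|_{c_1}$. This gives
$$\mathbb R\,b'\otimes(y-\tau(y)c')\subset Z\qquad(y\in J).\tag{3}$$

By (2) and (3), $z-\phi(z)\,b'\otimes c'\in Z$ for all $z\in W$. By (C2), $\phi(W)=\phi(G\otimes H)$. So every $t\in\phi(G\otimes H)$ with $|t|\,\|b'\otimes c'\|<1$ equals $\phi(z)$ for some $z\in W$ with $\|z\|<1$.

By (F1), $b\otimes c+z\in[0,2b\otimes c]$. This element has trace $\phi(b\otimes c)+t$, so Lemma 1 applies.

**Part 2.** Suppose $\phi$ is good. Choose nonzero positive $b\in I$ and $c\in J$. Checking at a finite simplicial stage shows that $[0,b\otimes c]\subset I(b)\otimes I(c)$. The values of $\phi$ on this interval generate $\phi(G\otimes H)$, which gives (C2).

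Now assume that multiplication is injective. Let $b\ge0$ and $0\le\sigma(g)\le\sigma(b)$. After clearing denominators, we may assume $b,g\in G$. Fix a nonzero $c\in H^+$, and choose $z\in[0,b\otimes c]$ with $\phi(z)=\phi(g\otimes c)$. By injectivity, $z$ and $g\otimes c$ have the same image in $\sigma(G)\otimes\tau(H)$.

Write $z$ and $b\otimes c-z$ as sums of tensors $g_i\otimes h_i$ of nonzero positive elements. Choose a $\mathbb Q$-linear map $\lambda:\mathbb R\to\mathbb Q$ that is positive on all $\tau(h_i)$ and has $\lambda(\tau(c))=1$. To obtain one, replace a basis of the span of these finitely many positive numbers by nearby rationals, extend linearly, and rescale.

Then $a=(1\otimes\lambda\tau)(z)$ lies in $[0,b]\subset G\otimes\mathbb Q$, and $\sigma(a)=\sigma(g)$. So $\sigma$ is rationally good. The argument for $\tau$ is symmetric.

**Part 3.** Choose $x,y,z\in\mathbb R^3$ with nine positive, algebraically independent coordinates. Embed $\mathbb Z^3$ in $\mathbb R^2$ by the functionals $(x,y)$ to obtain $G$, and by $(x,z)$ to obtain $H$.

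In each case the three $2\times2$ minors are rationally independent, so the image is dense by Kronecker's theorem. With the strict order, $G$ and $H$ are simple dimension groups. Let $\sigma$ and $\tau$ be the pure traces given by $x$.

The numbers $x_ix_j$, $i\le j$, are rationally independent. So $\ker(\sigma\otimes\tau)$ consists of the antisymmetric integer $3\times3$ matrices. On these, the other three pure traces are, up to scale, $x\wedge z$, $y\wedge x$ and $y\wedge z$. These form a basis of $\bigwedge^2\mathbb R^3$.

The kernel is therefore a lattice in the three-dimensional space of affine functions vanishing at $\sigma\otimes\tau$. A trace on a simple noncyclic dimension group is good exactly when its kernel is dense in that space [BH, Proposition 1.7]. A lattice is not dense, but its rational span is. So $\sigma\otimes\tau$ is rationally good and not good. ∎

## 7. Proof of Theorem D

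Let $J\subset K$ be nonempty, compact and convex. Let $\rho:\operatorname{Aff}K\to\operatorname{Aff}J$ be restriction. Every functional on $\operatorname{Aff}J$ has the form $\alpha x-\beta y$ with $x,y\in J$ and $\alpha,\beta\ge0$. Since $\operatorname{Aff}K$ contains $1$ and separates points, $\rho^*$ identifies $(\operatorname{Aff}J)^*$ with $W=\operatorname{span}J$.

Fix a strictly positive $b\in\operatorname{Aff}K$, and norm both function spaces by $\sup|a|/b$. By the duality between order unit norms and base norms [Al, II.1], the norm of $w\in W$ as a functional on $\operatorname{Aff}J$ is
$$\min\{(w_1+w_2)(b):\ w=w_1-w_2,\ w_1,w_2\in\mathbb R_+J\}.$$
Its norm as a functional on $\operatorname{Aff}K$ is $(w^++w^-)(b)$.

In any such decomposition, $w_1-w^+=w_2-w^-\ge0$. So the two norms of $w$ agree exactly when $w^+,w^-\in\mathbb R_+J$.

The substitution $a\mapsto2a-b$ turns the extension property for $b$ into the statement that $\rho$ maps the open unit ball onto the open unit ball. For a contraction between Banach spaces, this is equivalent to $\rho^*$ being an isometry [R, Theorem 4.13]. Therefore
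$$J\text{ is good}\iff w^+\in\mathbb R_+J\ \text{ for all }w\in W.\tag{4}$$

If (4) holds, then $W$ is a sublattice with positive cone $\mathbb R_+J$. So $J=K\cap W$, and $J$ is a simplex. Since $\rho$ is onto, $W$ is weak-star closed by the closed range theorem.

Conversely, let $W$ be a nonzero weak-star closed sublattice. Then $J=K\cap W$ is nonempty, compact and convex, and $\mathbb R_+J=W^+$. So $J$ spans $W$, and it is good by (4). ∎

Vector sublattices of $\mathbb R^n$ are spanned by positive vectors with disjoint supports, so Theorem D recovers [H, Corollary B.3].

That description, by points lying in disjoint closed faces, fails in infinite dimensions. Take a minimal homeomorphism of a compact metric space that is not uniquely ergodic. By Theorem D, its invariant probability measures form a good subset of the simplex of all probability measures. Each has full support, so none lies in a proper closed face.
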